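\documentclass{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage{hyperref}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\si}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pav}{\bm{\partial}}
\newcommand{\piv}{\bm{\pi}}
\newcommand{\con}{\mathrm{const}}
\newcommand{\tm}{\langle t\rangle}
\newcommand{\av}{\mathbf{a}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xti}{\tilde{\mathbf{x}}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Ev}{\mathbf{E}}
\newcommand{\Bv}{\mathbf{B}}
\newcommand{\Cv}{\mathbf{C}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
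\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Mean energy and scattering of a Schr\"odinger particle]
{Mean energy and scattering of a Schr\"odinger particle
in an electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Herdegen's theorem that a Schr\"odinger particle in a
long-range, time-dependent electromagnetic field has, in a suitable gauge,
unmodified wave operators. We derive it from one elementary inequality,
which bounds the displacement of a state vector by the time integral of
the mean energy. Applied to two different vectors, this inequality gives
the strong convergence of the propagator and of its adjoint. No
localization away from the lightcone is needed, and the asymptotic
hypothesis on the divergence of the field drops out. The proof also shows
that the wave operators are unitary, which settles the question of
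asymptotic completeness left open in that work.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Long-range forces usually make it necessary to modify the free dynamics
with which a scattered particle is compared. Herdegen \cite{her19} showed
that for a Schr\"odinger particle in an electromagnetic field with Coulomb
and radiation parts, a good choice of gauge makes such modification
unnecessary. He uses the Niederer transformation \cite{nie73}, which turns
the particle into a harmonic oscillator observed for a finite time. The
wave operators become the limits of the oscillator propagator at the ends
of the time interval.

The main theorem of that article (\cite{her19}, Thm.\,6) establishes these
limits and identifies their ranges. Its proof has four stages. Asymptotic
position operators are constructed first. Cook's method is then applied to
functions supported away from the sphere $\x^2=1$, which is the asymptotic
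image of the lightcone. Next, the evolution is cut off near this sphere and
compared with the free oscillator. Finally, the cutoff is removed by
functional calculus. The localization is forced by the divergence of the
vector potential, which appears in the hamiltonian and is poorly controlled
near the sphere. For the same reason asymptotic completeness remains
undecided.\footnote{It is obtained in \cite{her19}, Thm.\,7, under a
stronger assumption, which the available bounds on radiation fields do not
supply. The question is listed as open again in \cite{her20}, and we know
of no later solution or other proof.}

The quadratic form of the hamiltonian contains no derivatives of the
potential, and we shall see that this form is all one needs. The squared
distance travelled by a state is at most the time integral of a matrix
element of the hamiltonian, and the Schwarz inequality bounds this element
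by mean energies. This observation replaces all four stages.

The ingredients have a history. The setting, the bound on the growth of
energy and the use of Hardy's inequality come from \cite{her19}; we prove
again what we need. The idea of getting a strong $L^2$ limit from an energy
bound, by testing the equation against the solution at another time, is due
to Tsutsumi and Yajima \cite{ty84}, who used it for the nonlinear
Schr\"odinger equation after a pseudoconformal
transformation.\footnote{For a constant hamiltonian, bounds of this kind
are known as quantum speed limits, see e.g.\ \cite{win17}. For a version of
Cook's method for quadratic forms see \cite{sim77}.} Our contribution is to
notice that in Herdegen's gauge this idea yields the whole theorem, and
completeness with it. The closest earlier completeness result outside
\cite{her19} is that of Ginibre and Velo \cite{gv05}. They work in the
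Coulomb gauge with no scalar potential, assume $L^r$ decay of the vector
potential and its first derivatives, and use estimates at the level
of~$H^2$.

Section \ref{pict} describes the system and Section \ref{evol} its
propagator. The basic inequality is obtained in Section \ref{energy} and
the theorem is deduced in Section \ref{scat}. Section \ref{concl} gives the
spacetime form of the result and shows that our decay condition cannot be
relaxed to the weaker one under which the asymptotic position exists. The
Appendix, which the proof of the theorem does not use, treats that weaker
case.

\section{Oscillator picture and gauge}\label{pict}

We work in $\Hc=L^2(\mR^3)$, with $\pv=-i\pav$ and with the scalar product
linear in the second argument. The time $\tau$ runs over
$J=(-\pi/2,\pi/2)$. The hamiltonian is
\begin{equation}\label{h}
 h(\tau)=\tfrac12\big(\piv(\tau)^2+\x^2\big)\,,\quad
 \piv(\tau)=\pv-\av(\tau)\,,\quad
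 \av(\tau)=\av(0)-\int_0^\tau\ev(\rho)\,d\rho\,,
\end{equation}
where $\av(\tau)=\av(\tau,\x)$ and $\ev(\tau)=\ev(\tau,\x)$ are real vector
fields. The absence of a scalar potential is the gauge condition (the
`$\av$-gauge' of \cite{her19}). Throughout, we make the same local
assumptions as that article:
\begin{equation}\label{loc}
 \av(0),\ \pav\cdot\av(0)\in L^\infty(\mR^3)\,,\qquad
 \ev,\ \pav\cdot\ev\in L^\infty(I\times\mR^3)
\end{equation}
for every compact interval $I\subset J$. The growth of the field near the
ends of $J$ will be measured by
\begin{equation}\label{n}
 n(\tau)=\Big|\int_0^\tau\|\ev(\rho)\|_\infty\,d\rho\Big|\,,
\end{equation}
where $\|\cdot\|_\infty$ is the essential supremum over $\x$ of the
Euclidean length.

The link with a particle in spacetime will be needed only in Section
\ref{concl}. Put $t=\tan\tau$ and $\tm=(1+t^2)^{1/2}$, and define the
unitary Niederer transformation and the spacetime potentials by
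\begin{gather*}
 [N(t)\chi](\x)=\tm^{-3/2}\exp\big[it\x^2/(2\tm^2)\big]\chi(\x/\tm)\,,\\
 \Av(t,\x)=\tm^{-1}\av(\tau,\x/\tm)\,,\qquad
 V(t,\x)=t\tm^{-2}\,\x\cdot\Av(t,\x)\,.
\end{gather*}
On Schwartz functions one has $N^*\x N=\tm\x$,
$N^*\pv N=\tm^{-1}(\pv+t\x)$ and
\[
 iN^*\p_tN=\tfrac12\tm^{-2}
 \big[t(\x\cdot\pv+\pv\cdot\x)+(t^2-1)\x^2\big]\,.
\]
Hence, for $H(t)=\frac12(\pv-\Av)^2+V$,
\begin{equation}\label{Hh}
 N^*H(t)N-iN^*\p_tN=\tm^{-2}h(\tau)\,.
\end{equation}
As $d\tau/dt=\tm^{-2}$, the operators $N(t)$ carry the Schr\"odinger
equation for $h(\tau)$ into that for $H(t)$. If $\Ev$ and $\Bv$ are the
fields of $(V,\Av)$, then differentiation of
$\av(\tau,\x)=\tm\Av(t,\tm\x)$ gives
\begin{equation}\label{eE}
 \ev(\tau,\x)=\tm\,[\Ev+t\Cv](t,\tm\x)\,,\qquad
 \Cv(t,\x)=t\Ev(t,\x)+\x\times\Bv(t,\x)\,.
\end{equation}

\section{Evolution operators}\label{evol}

Let $h_0=\frac12(\pv^2+\x^2)$, and let $\Dc$ be its domain with the graph
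norm. The operator \eqref{h} is defined on $\Dc$ by
\[
 h(\tau)=h_0-\av(\tau)\cdot\pv+\tfrac i2\,(\pav\cdot\av)(\tau)
 +\tfrac12\av(\tau)^2\,.
\]
Integration by parts gives, for $\vph,\chi\in\Dc$,
\begin{equation}\label{form}
 2(\vph,h(\tau)\chi)=(\piv(\tau)\vph,\piv(\tau)\chi)+(\x\vph,\x\chi)\,,
\end{equation}
so $h(\tau)$ is symmetric and positive. Since
$\|\pv\vph\|^2\leq2\|\vph\|\|h_0\vph\|$, the difference $h(\tau)-h_0$ has
$h_0$-bound zero, and $h(\tau)$ is self-adjoint by the Kato--Rellich
theorem. By \eqref{loc}, the map $\tau\mapsto h(\tau)$ is Lipschitz on
compact intervals in the norm of bounded operators $\Dc\to\Hc$.

We can therefore apply Kato's existence theorem \cite{kat70}, in the form
given in \cite{sg17}, Thm.\,2.1: \emph{self-adjoint operators $h(\tau)$
with a common domain $\Dc$, Lipschitz in this sense, generate a unique
strongly continuous unitary propagator $u(\tau,\si)$ such that
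$u(\tau,\si)\Dc=\Dc$ and, for $\vph\in\Dc$, the function
$\vph(\tau)=u(\tau,\si)\vph$ is a strongly $C^1$ solution of
$i\dot\vph(\tau)=h(\tau)\vph(\tau)$, $\vph(\si)=\vph$.}

This defines $u(\tau,\si)$ for $\tau,\si\in J$ and gives no information at
the endpoints. We note that
$\vph(\tau)=(h(\tau)+\id)^{-1}[i\dot\vph(\tau)+\vph(\tau)]$ is continuous
in $\Dc$, because $(h(\tau)+\id)^{-1}:\Hc\to\Dc$ is norm-continuous.

It will suffice to consider positive times. Indeed, if $K$ is the complex
conjugation, then $Ku(-\tau,-\si)K$ is the propagator for the potential
$-\av(-\tau)$, whose electric field is $\ev(-\tau)$.

\section{Energy and displacement}\label{energy}

For $\vph\in\Dc$ we introduce the energy norm
\[
 \|\vph\|_\tau=\big(\|\piv(\tau)\vph\|^2+\|\x\vph\|^2\big)^{1/2}\,,
\]
which is the norm of the scalar product \eqref{form}.

\begin{lem}\label{key}
Let $0\leq\si\leq\tau<\pi/2$, and let $\vph\in\Dc$ be a unit vector with
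$\|\vph\|_\si\leq c+n(\si)$. Then
\begin{gather}
 \|\vph\|_\tau\leq c+n(\tau)\,,\qquad
 \|u(\tau,\si)\vph\|_\tau\leq c+n(\tau)\,,\label{en}\\
 \|u(\tau,\si)\vph-\vph\|^2\leq\int_\si^\tau[c+n(\rho)]^2\,d\rho\,.
 \label{disp}
\end{gather}
\end{lem}

\begin{proof}
For $0\leq\rho\leq\rho'$ we have
$\|\av(\rho')-\av(\rho)\|_\infty\leq n(\rho')-n(\rho)$. By the triangle
inequality, every unit vector $\chi\in\Dc$ thus satisfies
\begin{equation}\label{tri}
 \|\chi\|_{\rho'}-n(\rho')\leq\|\chi\|_\rho-n(\rho)\,.
\end{equation}
This gives the first bound in \eqref{en}.

Put $\vph(\rho)=u(\rho,\si)\vph$. For fixed $\rho$ and $\delta\searrow0$,
\begin{multline*}
 \frac{\|\vph(\rho+\delta)\|_\rho^2-\|\vph(\rho)\|_\rho^2}{\delta}
 =2\Rp\Big(\frac{\vph(\rho+\delta)-\vph(\rho)}{\delta},\,
 h(\rho)[\vph(\rho+\delta)+\vph(\rho)]\Big)\\
 \longrightarrow
 4\Rp\big(-ih(\rho)\vph(\rho),h(\rho)\vph(\rho)\big)=0\,.
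\end{multline*}
As $\|\vph(\rho)\|_\rho>0$, this means that
$\|\vph(\rho+\delta)\|_\rho=\|\vph(\rho)\|_\rho+o(\delta)$. By \eqref{tri}
with $\chi=\vph(\rho+\delta)$, the continuous function
$g(\rho)=\|\vph(\rho)\|_\rho-n(\rho)$ then satisfies
$g(\rho+\delta)\leq g(\rho)+o(\delta)$ at every $\rho\geq\si$. Hence $g$ is
nonincreasing, which gives the second bound in \eqref{en}.

Finally, by the Schwarz inequality for the product \eqref{form},
\begin{align*}
 \|\vph(\tau)-\vph\|^2&=2-2\Rp(\vph,\vph(\tau))\\
 &=2\Rp\int_\si^\tau\big(\vph,ih(\rho)\vph(\rho)\big)\,d\rho
 \leq\int_\si^\tau\|\vph\|_\rho\,\|\vph(\rho)\|_\rho\,d\rho\,,
\end{align*}
and \eqref{disp} follows from \eqref{en}.
\end{proof}

\section{Wave operators in oscillator picture}\label{scat}

\begin{thm}\label{main}
Assume \eqref{loc} and
\begin{equation}\label{decay}
 \int_J\big(\tfrac\pi2-|\tau|\big)^2\|\ev(\tau)\|_\infty^2\,d\tau<\infty\,;
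\end{equation}
in place of \eqref{decay} it is enough that $n\in L^2(J)$. Then:
\begin{itemize}
\item[(i)] There exist unitary operators $\w_\pm$ such that
\[
 \slim_{\tau\to\pm\pi/2}u(0,\tau)=\w_\pm\,,\qquad
 \slim_{\tau\to\pm\pi/2}u(\tau,0)=\w_\pm^*\,.
\]
\item[(ii)] The asymptotic position operators $\xti_\pm$, defined by
\begin{equation}\label{pos}
 e^{i\qv\cdot\xti_\pm}
 =\slim_{\tau\to\pm\pi/2}u(0,\tau)\,e^{i\qv\cdot\x}\,u(\tau,0)\,,
 \qquad \qv\in\mR^3\,,
\end{equation}
exist, and $f(\xti_\pm)=\w_\pm f(\x)\w_\pm^*$ for every bounded Borel
function $f$.
\item[(iii)] The projections $E_\pm=\id-\id_{\{1\}}(\xti_\pm^2)$ are equal
to $\id$.
\end{itemize}
\end{thm}

\begin{proof}
As noted above, we may take $\tau\to+\pi/2$. That \eqref{decay} implies
$n\in L^2$ is Hardy's inequality. Explicitly, put
$\vep(s)=\|\ev(\frac\pi2-s)\|_\infty$ for $0<s<\frac\pi2$ and $\vep(s)=0$
for larger $s$. Then
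$n(\frac\pi2-s)=\int_1^\infty s\,\vep(\lambda s)\,d\lambda$, and
Minkowski's inequality gives
\[
 \|n\|_{L^2(0,\pi/2)}
 \leq\int_1^\infty\lambda^{-3/2}d\lambda\;\|s\,\vep(s)\|_{L^2(ds)}
 <\infty\,.
\]

Let $\psi\in\Dc$ be a unit vector, $c=\|\psi\|_0$, and
$0\leq\si\leq\tau<\pi/2$. By \eqref{en} on the interval $[0,\si]$, both
$\vph=\psi$ and $\vph=u(\si,0)\psi$ satisfy $\|\vph\|_\si\leq c+n(\si)$.
For these two vectors the inequality \eqref{disp} reads, by unitarity,
\begin{equation}\label{cauchy}
 \left.\begin{aligned}
 &\|u(0,\tau)\psi-u(0,\si)\psi\|^2\\
 &\|u(\tau,0)\psi-u(\si,0)\psi\|^2
 \end{aligned}\right\}
 \leq\int_\si^\tau[c+n(\rho)]^2\,d\rho\,.
\end{equation}
The right-hand side tends to zero as $\si,\tau\to\pi/2$. Since $\Dc$ is
dense, both $u(0,\tau)$ and $u(\tau,0)$ converge strongly on $\Hc$. The
limits are isometric and adjoint to each other, hence unitary. This proves
(i).

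Products of uniformly bounded, strongly convergent operators converge
strongly, so the limit in \eqref{pos} is $\w_+e^{i\qv\cdot\x}\w_+^*$. Thus
$\xti_+=\w_+\x\,\w_+^*$, which gives (ii). The unit sphere has Lebesgue
measure zero, which gives (iii).
\end{proof}

Let us compare this with Theorem 6 of \cite{her19}. That theorem assumes
\eqref{loc}, \eqref{decay} and, in addition,
\begin{equation}\label{div}
 \int_J\big(\tfrac\pi2-|\tau|\big)
 \|\pav\cdot\ev(\tau)\|_{L^\infty(M)}\,d\tau<\infty
\end{equation}
for all closed sets $M$ disjoint from the unit sphere. It asserts that
$\w_\pm$ exist as isometries, that $f(\xti_\pm)=\w_\pm f(\x)\w_\pm^*$ for
bounded continuous $f$ supported off the sphere, that
$\w_\pm\w_\pm^*=E_\pm$, and that $u(\tau,0)E_\pm\to\w_\pm^*$ strongly. All
four statements are contained in Theorem \ref{main}, which does not require
\eqref{div}. So is Theorem 7 of \cite{her19}, where unitarity is obtained
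by imposing \eqref{div} with $M=\mR^3$.

\section{Spacetime form and conclusions}\label{concl}

In accordance with \eqref{Hh}, the evolution of the particle is
\[
 U(t,s)=N(t)\,u(\arctan t,\arctan s)\,N(s)^*\,,
\]
and the free evolution is $e^{-it\pv^2/2}=N(t)e^{-ih_0\arctan t}$. Since
$N(0)=\id$, Theorem \ref{main} states that
\begin{gather*}
 \w_\pm=\slim_{t\to\pm\infty}U(0,t)N(t)\,,\qquad
 \w_\pm^*=\slim_{t\to\pm\infty}N(t)^*U(t,0)\,,\\
 f(\xti_\pm)=\slim_{t\to\pm\infty}U(0,t)f(\x/\tm)U(t,0)\,.
\end{gather*}
The asymptotic velocities $\xti_\pm$ have purely absolutely continuous
joint spectrum $\mR^3$. In particular, no state has asymptotic speed
exactly equal to that of light. The usual M{\o}ller operators
\[
 \slim_{t\to\pm\infty}U(0,t)e^{-it\pv^2/2}=\w_\pm e^{\mp i\pi h_0/2}
\]
are unitary as well.

Suppose now that \eqref{loc} holds and that
\begin{equation}\label{EC}
 |\Ev(t,\x)|\leq\con\,,\qquad |\Cv(t,\x)|\leq\con\,\tm^{-1}\,.
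\end{equation}
These bounds are satisfied by the scattering fields for which the
completeness problem was posed (\cite{her19}, Sec.\,5 and App.\,B). By
\eqref{eE} we then have $\|\ev(\tau)\|_\infty\leq\con/\cos\tau$, so $n$
grows at most logarithmically and is square integrable. Asymptotic
completeness therefore holds for this whole class. Letting $\tau\to\pi/2$
in \eqref{cauchy} we also get a rate: for $\psi\in\Dc$,
\[
 \|U(t,0)\psi-N(t)\w_\pm^*\psi\|=O\big(|t|^{-1/2}\log|t|\big)\,,
 \qquad t\to\pm\infty\,.
\]

More generally, Theorem \ref{main} applies if
$\|\ev(\tau)\|_\infty\leq\con\,(\cos\tau)^{-\beta}$ with $\beta<3/2$. This
threshold is exact. To see it, note that the identity
$u(0,\tau+\delta)-u(0,\tau)=u(0,\tau+\delta)[\id-u(\tau+\delta,\tau)]$
gives
\begin{equation}\label{back}
 \p_\tau u(0,\tau)\psi=iu(0,\tau)h(\tau)\psi\,,\qquad\psi\in\Dc\,.
\end{equation}
Take $\av(0)=0$ and $\ev=(\cos\tau)^{-3/2}\,\lv$, with a constant unit
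vector $\lv$. Then $n$ is integrable but not square integrable on
$(0,\pi/2)$, and there $h=h_0+n\,\lv\cdot\pv+\frac12n^2$. With
$\theta(\tau)=\frac12\int_0^\tau n(\rho)^2d\rho$ we obtain
\[
 \big\|\p_\tau[e^{-i\theta(\tau)}u(0,\tau)\psi]\big\|
 \leq\|h_0\psi\|+n(\tau)\|\pv\psi\|\,,
\]
so $e^{-i\theta(\tau)}u(0,\tau)\psi$ converges to a vector of norm
$\|\psi\|$. But $\theta$ increases continuously to infinity, so
$u(0,\tau)\psi$ has no limit for $\psi\neq0$.

Thus the sphere $\x^2=1$ plays no special role for the existence or the
completeness of wave operators in this gauge. Both follow from an
integrable bound on the mean energy in the oscillator picture.

\appendix

\section{Asymptotic position under weaker decay}\label{app}

In \cite{her19}, Thm.\,5, the operators $\xti_\pm$ are obtained under a
condition weaker than \eqref{decay}. The last example satisfies this
condition, so wave operators need not exist under it. For completeness we
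recover that result too; the argument is essentially Herdegen's.

\begin{pr}
Assume \eqref{loc} and
$\int_J(\frac\pi2-|\tau|)\|\ev(\tau)\|_\infty d\tau<\infty$. Then the
operators $\xti_\pm$ defined by \eqref{pos} exist, and
$u(0,\tau)f(\x)u(\tau,0)\to f(\xti_\pm)$ strongly for every Schwartz
function $f$.
\end{pr}

\begin{proof}
By Fubini's theorem the assumption says that $n\in L^1(J)$. The operator
$e^{i\qv\cdot\x}$ preserves $\Dc$, and on this domain
$e^{-i\qv\cdot\x}h\,e^{i\qv\cdot\x}=h+\qv\cdot\piv+\frac12\qv^2$. Put
$W_\tau(\qv)=u(0,\tau)e^{i\qv\cdot\x}u(\tau,0)$. For a unit vector
$\psi\in\Dc$ and $\tau\geq0$, relations \eqref{back} and \eqref{en} give
\[
 \|\p_\tau W_\tau(\qv)\psi\|
 =\big\|[\qv\cdot\piv(\tau)+\tfrac12\qv^2]u(\tau,0)\psi\big\|
 \leq|\qv|\,[\|\psi\|_0+n(\tau)]+\tfrac12\qv^2\,.
\]
The bound is integrable, so $W_\tau(\qv)$ has a strong limit $W(\qv)$, and
\[
 \|W(\qv)\psi-e^{i\qv\cdot\x}\psi\|\leq C_\psi(|\qv|+\qv^2)\,.
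\]
Isometry and the group law pass to the limit, and the last estimate shows
strong continuity at $\qv=0$. By Stone's theorem
$W(\qv)=e^{i\qv\cdot\xti_+}$. The statement on $f$ follows by Fourier
inversion and dominated convergence.
\end{proof}

\begin{thebibliography}{9}

\bibitem{gv05} Ginibre, J., Velo, G.: Scattering theory for the
Schr\"odinger equation in some external time dependent magnetic fields.
J. Differential Equations \textbf{215}, 108--177 (2005);
arXiv:math/0401355

\bibitem{her19} Herdegen, A.: Electromagnetic gauge choice for scattering
of Schr\"odinger particle. arXiv:1909.04703

\bibitem{her20} Herdegen, A.: Infrared problem vs gauge choice: scattering
of classical Dirac field. arXiv:2012.14170

\bibitem{kat70} Kato, T.: Linear evolution equations of ``hyperbolic''
type. J. Fac. Sci. Univ. Tokyo Sect.~I \textbf{17}, 241--258 (1970)

\bibitem{nie73} Niederer, U.: The maximal kinematical invariance group of
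the harmonic oscillator. Helv. Phys. Acta \textbf{46}, 191--200 (1973)

\bibitem{sg17} Schmid, J., Griesemer, M.: Well-posedness of non-autonomous
linear evolution equations in uniformly convex spaces. Math. Nachr.
\textbf{290}, 435--441 (2017); arXiv:1501.06092

\bibitem{sim77} Simon, B.: Scattering theory and quadratic forms: on a
theorem of Schechter. Commun. Math. Phys. \textbf{53}, 151--153 (1977)

\bibitem{ty84} Tsutsumi, Y., Yajima, K.: The asymptotic behavior of
nonlinear Schr\"odinger equations. Bull. Amer. Math. Soc. \textbf{11},
186--188 (1984)

\bibitem{win17} Winter, A.: Energy-constrained diamond norm with
applications to the uniform continuity of continuous variable channel
capacities. arXiv:1712.10267

\end{thebibliography}

\end{document}
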